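# A short proof of the prescription of Robin eigenvalues and volume, in any conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wang proved that on a compact manifold with boundary, of dimension at least three, one can prescribe the volume and finitely many Robin eigenvalues, with multiplicities. We give a short self-contained proof, based on one explicit conformal factor and three inequalities. The proof also allows the conformal class to be prescribed. A variant treats simple eigenvalues on surfaces.

## 1. Introduction

Let $(M,g)$ be a compact connected smooth Riemannian $n$-manifold with nonempty boundary, and let $\rho$ be a positive continuous function on $\partial M$. For a metric $\tilde g$, let $\lambda_1(\tilde g)<\lambda_2(\tilde g)\le\cdots$ be the eigenvalues of its Laplacian with the Robin condition $\partial_\nu f+\rho f=0$. Here $\nu$ is the outer unit normal for $\tilde g$.

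**Theorem.** *Let $n\ge2$, $V>0$ and $0<a_1<a_2\le\dots\le a_m$. If $n=2$, assume that the $a_k$ are distinct. Then there is a smooth metric $\tilde g$ conformal to $g$ with*
$$\operatorname{Vol}(M,\tilde g)=V,\qquad \lambda_k(\tilde g)=a_k\quad(1\le k\le m),$$
*and with $\lambda_{m+1}(\tilde g)$ as large as we wish. The same holds for Dirichlet eigenvalues.*

### Previous results

Colin de Verdière [3, 4] prescribed finitely many eigenvalues on closed manifolds of dimension $n\ge3$, and Lohkamp [10] added the volume. Dirichlet eigenvalues and volume were prescribed by He and Wang [6] for $n\ge3$, and by He [5] for simple eigenvalues on surfaces. For the Robin problem, He and Wang [7] prescribed:

- eigenvalues with multiplicities and the volume, for $n\ge3$ (their main result, Theorem 1.1);
- simple eigenvalues and the area, for $n=2$ (Theorem 1.2);
- multiplicities and the conformal class, for $n\ge3$ (Theorem 1.3);
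- simple eigenvalues, the volume and the conformal class, for $n\ge3$ (Theorem 1.4, with the Dirichlet version in Theorem 1.5).

The only earlier proof of their main result that I know occupies [6] and Section 3 of [7]. It approximates a weighted graph by degenerating hyperbolic surfaces, embeds a surface in $M$, and concentrates the metric near it. It then attaches a long cuboid to adjust the volume, replaces the Dirichlet condition by a large Robin parameter, and returns to $\rho$ by a further deformation. Convergence of eigenspaces and a stability property must be carried through all these stages.

### What is new

The proof below uses no intermediate manifold, no reduction to the Dirichlet problem, and no quoted spectral convergence theorem. Up to smoothing and a constant factor, the metric is given by the single formula (7). Besides textbook facts about $H^1$, it needs only the min–max principle, general position of arcs, and Brouwer's fixed point theorem. Sections 2 and 3 contain the whole proof for $n\ge3$. Section 4 treats surfaces.

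The Theorem contains Theorems 1.1–1.5 of [7]. It also removes the two limitations of their conformal result noted in the introduction of [7]: repeated eigenvalues are allowed when $n\ge3$, and surfaces are covered. To my knowledge both extensions are new.

### Sources of the ideas

Approximating a complete graph and removing the error by a topological argument is Colin de Verdière's strategy [3, 4]. Step 2 of our Proposition is a variant of his Critère I.3 in [3]. Chen, Long and Zhang [1] encode edge weights by densities on fixed rooms and tubes, in order to prescribe Dirichlet multiplicities of Euclidean domains. We use the same device, which has roots in [2], with a conformal factor as the density.

Jammes used a conformal change near the boundary to enlarge a boundary weight, and smoothed step factors from above [8]. He also showed that Dirichlet eigenvalues are unbounded when the volume and conformal class are fixed [9]. In our construction, one thin boundary layer both carries the volume and forces functions of bounded energy to be small on $\partial M$.

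## 2. Reduction to three inequalities

Integrals, gradients and volumes $|K|$ refer to $g$. Put $H=H^1(M)$ in the Robin case. In the Dirichlet case put $H=H^1_0(M)$; all boundary integrals then vanish and nothing else changes. For a symmetric matrix $A$, write $A[x]=x^TAx$. We will use Friedrichs' inequality, with $\Omega$ equal to $M$ or to a collar of $\partial M$:
$$\|f\|_{H^1(\Omega)}^2\le C_\Omega\Big(\int_\Omega|\nabla f|^2+\int_{\partial M}f^2\Big).\tag{F}$$

Given a positive function $h$ and a normalizing constant $\varepsilon>0$, set
$$q(f)=\varepsilon^{-n}\Big(\int_M h^{n-2}|\nabla f|^2+\int_{\partial M}\rho\,h^{n-1}f^2\Big),\qquad b(f)=\varepsilon^{-n}\int_M h^nf^2 .$$
When $h$ is smooth, $q/b$ is the Rayleigh quotient of the metric $h^2g$.

Let $B$ be a compact set of positive definite symmetric $m\times m$ matrices. A **$\delta$-model** for $B$ consists of a number $\varepsilon>0$ and, for each $A\in B$, the following data.

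- A step function $h=\sum_K\gamma_K\mathbf 1_K$ with all $\gamma_K>0$. Here $K$ runs over a finite family of compact sets that includes $M$ and does not depend on $A$. Each $K$ either contains a neighbourhood of $\partial M$ or misses $\partial M$.
- Bounded linear maps $L:H\to\mathbb R^m$ and $J:\mathbb R^m\to H$ with $LJ=I$.

We require that $\gamma_K$, $L$ and $J$ be continuous in $A$, that $\left|\int_M h^n-V\right|\le\delta$, and that for all $x\in\mathbb R^m$ and $f\in H$,
$$q(Jx)\le(1+\delta)\,A[x],\tag{1}$$
$$A[Lf]\le(1+\delta)\,q(f),\tag{2}$$
$$\big|\,b(f)-|Lf|^2\,\big|\le\delta\,q(f).\tag{3}$$

**Proposition.** *Suppose $B$ has a $\delta$-model with $\delta\le\delta_0$. Then there are smooth metrics $g_A$ $(A\in B)$, conformal to $g$ and of volume $V$, and a continuous map $\Phi$ from $B$ to the symmetric matrices, such that $\Phi(A)$ has eigenvalues $\lambda_1(g_A),\dots,\lambda_m(g_A)$ and*
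$$\|\Phi(A)-A\|\le C\delta,\qquad \lambda_{m+1}(g_A)\ge 1/(C\delta).$$
*The positive constants $\delta_0$ and $C$ depend only on $B$, $n$ and $V$.*

**Proof.** *Step 1: smoothing.* Replace each $\mathbf 1_K$ by a smooth function $\chi_K$ with $\mathbf 1_K\le\chi_K\le1$. We can arrange that $\chi_K=\mathbf 1_K$ outside a set $Z$ of arbitrarily small volume, which stays away from $\partial M$ and is independent of $A$.

The form $q$ can only increase, so (2) persists. With constants $C'$ that depend on the model but not on $Z$, the quantities $q(Jx)$ and $b(f)$ increase by at most
$$C'\int_Z|\nabla Jx|^2\qquad\text{and}\qquad C'\int_Zf^2$$
respectively. The first tends to $0$ with $|Z|$, uniformly for $A\in B$ and $|x|=1$, because these functions $Jx$ form a compact subset of $H$. For the second, the inequalities of Hölder and Sobolev and (F) give
$$\int_Zf^2\le|Z|^{1/n}\|f\|^2_{L^{2n/(n-1)}}\le C'|Z|^{1/n}q(f).$$
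So for small $|Z|$, the volume condition and (1)–(3) hold with $2\delta$ in place of $\delta$.

Now multiply $h$ by the constant $(V/\int_M h^n)^{1/n}=1+O(\delta)$, and put $g_A=h^2g$. This metric has volume $V$. Since (2) and (3) imply $b\le Cq$, inequalities (1)–(3) still hold with $C\delta$ in place of $\delta$.

*Step 2: the matrix.* Write $\lambda_k=\lambda_k(g_A)$. By (1) and (3), $b(Jx)\ge(1-C\delta)|x|^2$. By (3), $b\le C\delta\,q$ on $\ker L$, which has codimension $m$. The min–max principle and (1) therefore give
$$\lambda_k\le\lambda_k(A)+C\delta\quad(k\le m),\qquad\lambda_{m+1}\ge1/(C\delta)>\lambda_m.\tag{4}$$

Choose $b$-orthonormal eigenfunctions $u_1,\dots,u_m$ for $\lambda_1,\dots,\lambda_m$. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$, and let $U$ be the matrix with columns $Lu_k$. For $f=\sum y_ku_k$ we have $b(f)=|y|^2$, $q(f)=\Lambda[y]$ and $Lf=Uy$. Thus (3) and (2) give
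$$\|U^TU-I\|\le C\delta,\qquad U^TAU\le\Lambda+C\delta I.$$
Hence $W=U(U^TU)^{-1/2}$ is an orthogonal matrix with $\|W-U\|\le C\delta$. Define
$$\Phi(A)=W\Lambda W^T.$$
For a suitable $C_1$ we have $W^TAW\le\Lambda+C_1\delta I$, so $\Phi(A)-A+C_1\delta I$ is positive semidefinite. By (4) its trace is at most $C\delta$, and hence so is its norm. This proves $\|\Phi(A)-A\|\le C\delta$.

*Step 3: continuity.* Since $\lambda_m<\lambda_{m+1}$, another choice of eigenfunctions replaces $U$ and $W$ by $UQ$ and $WQ$, where $Q$ is orthogonal and commutes with $\Lambda$. So $\Phi(A)$ does not depend on the choice.

Let $A_j\to A$. The conformal factors converge uniformly, so the eigenvalues converge by min–max. Along a subsequence, the chosen eigenfunctions converge weakly in $H^1$ and strongly in $L^2$. Passing to the limit in the weak eigenvalue equation shows that the limits are orthonormal eigenfunctions for $\lambda_1(g_A),\dots,\lambda_m(g_A)$. Hence $\Phi(A_j)\to\Phi(A)$ along this subsequence. Since the sequence was arbitrary, $\Phi$ is continuous. ∎

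### The boundary layer

From now on $\varepsilon\to0$. Constants $C$ and terms $o(1)$ are uniform in $A\in B$, $f$ and $x$, and $C$ is independent of $\varepsilon$.

Let $S=\{\operatorname{dist}(\cdot,\partial M)\le t\}$, with $t$ chosen so that $|S|=V\varepsilon^n$. Then $t\le C\varepsilon^n$. Both of our models will have $h=(1+o(1))\varepsilon^{-1}$ on $S$. This implies
$$\int_Sh^n\to V,\qquad\varepsilon^{-n}\int_Sh^nf^2\le C\varepsilon^{n-1}q(f).\tag{5}$$
The first claim is clear. For the second, integration along normal geodesics gives $\int_Sf^2\le C\big(t\int_{\partial M}f^2+t^2\int_S|\nabla f|^2\big)$. Therefore
$$\varepsilon^{-n}\int_Sh^nf^2\le C\Big(\varepsilon^{-n}\int_{\partial M}f^2+\int_S|\nabla f|^2\Big).$$
In $q(f)$, the two integrals on the right carry weights of order $\varepsilon^{1-2n}$ and $\varepsilon^{2-2n}$, since $\min\rho>0$. This proves (5).

## 3. Proof of the Theorem for $n\ge3$

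### 3.1. A matrix with the required spectrum

With the convention $x_0=0$, every symmetric $m\times m$ matrix satisfies
$$A[x]=\sum_{0\le i<j\le m}w_{ij}(x_i-x_j)^2,\tag{6}$$
where $w_{ij}=-A_{ij}$ for $i\ge1$, and $w_{0j}$ is the sum of row $j$. We need a matrix with eigenvalues $a_1,\dots,a_m$ and all $w_{ij}>0$. Its existence is known (see [6, §3]); here is a formula.

Let $P_k$ be the orthogonal projection of $\mathbb R^m$ onto $\{x_1=\dots=x_{k-1}=0,\ x_k+\dots+x_m=0\}$, and put
$$A_*=a_1I+\sum_{k=1}^{m-1}(a_{k+1}-a_k)P_k.$$
The ranges of the $P_k$ are nested and have dimensions $m-k$, so $A_*$ has eigenvalues $a_1,\dots,a_m$. Each $P_k$ has zero row sums. Its off-diagonal $(i,j)$ entry is $-1/(m-k+1)$ if $i,j\ge k$, and $0$ otherwise. So $A_*$ has $w_{0j}=a_1>0$, and $w_{ij}\ge(a_2-a_1)/m>0$ for $i\ge1$.

Let $B$ be a closed ball about $A_*$ in the space of symmetric matrices, so small that all $w_{ij}$ are positive on $B$. By (6), its elements are positive definite. Fix $\delta>0$. We now construct a $\delta$-model for $B$.

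### 3.2. The conformal factor

Let $R_0$ be a closed collar of $\partial M$. Let $R_1,\dots,R_m$ be small disjoint closed balls of equal volume in $M\setminus R_0$. After rescaling $g$, we may assume that this volume is $1$. Call $R_0,\dots,R_m$ the *rooms*, and let $R$ be their union.

For each pair $e=(i,j)$ with $0\le i<j\le m$, join the interiors of $R_i$ and $R_j$ by an embedded arc that avoids $\partial M$ and the other rooms. Since $n\ge3$, general position makes these arcs disjoint. Thicken them to disjoint *tubes* $T_e$, each diffeomorphic to a closed ball and still avoiding $\partial M$ and the other rooms. The rooms and tubes do not depend on $\varepsilon$ or $A$.

Define
$$\kappa_e=\inf\Big\{\int_{T_e}|\nabla\varphi|^2:\ \varphi\in H^1(M),\ \varphi=1\text{ on }R_i,\ \varphi=0\text{ on }R_j\Big\}.$$
Both $T_e\cap R_i$ and $T_e\cap R_j$ have positive volume, so Poincaré's inequality on $T_e$ gives $\kappa_e>0$. Put $c_e=w_e/\kappa_e$ and
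$$\boxed{\,h=\varepsilon^{-1}\mathbf 1_S+\varepsilon\,\mathbf 1_R+\sum_e(\varepsilon^nc_e)^{\frac1{n-2}}\mathbf 1_{T_e}+\varepsilon^{\frac{n+1}{n-2}}\,}\tag{7}$$

For small $\varepsilon$ we have $S\subset R_0$. The four terms in (7) have strictly decreasing orders of magnitude, so (5) applies. Off $S$, the weights in $q$ and $b$ are as follows, up to factors $1+o(1)$.

| Region | Weight $\varepsilon^{-n}h^{n-2}$ in $q$ | Weight $\varepsilon^{-n}h^n$ in $b$ |
|---|---|---|
| $R\setminus S$ | $\varepsilon^{-2}$ | $1$ |
| $T_e\setminus R$ | $c_e$ | $O(\varepsilon^2)$ |
| elsewhere | $\varepsilon$ | $O(\varepsilon^2)$ |

In particular $\int_Mh^n\to V$. By (7), the weight in $q$ is also at least $\varepsilon^{-2}$ on all of $R$, at least $c_e$ on all of $T_e$, and at least $\varepsilon$ everywhere.

Let $Lf=(x_1,\dots,x_m)$, where $x_i=\int_{R_i}f$ is the mean of $f$ on $R_i$, and keep the convention $x_0=0$. Apply (F) on $M$ and on $R_0$, and Poincaré's inequality on $R_1,\dots,R_m$. This gives
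$$\|f\|^2_{H^1(M)}\le C\varepsilon^{-1}q(f),\qquad\sum_{i=0}^m\|f-x_i\|_{H^1(R_i)}^2\le C\varepsilon^2q(f).\tag{8}$$

### 3.3. The three inequalities

**Inequality (1).** Choose competitors $\varphi_e$ in the definition of $\kappa_e$ with $\int_{T_e}|\nabla\varphi_e|^2\le(1+\delta/2)\kappa_e$. For $1\le i\le m$, choose a smooth function $\theta_i$ equal to $1$ on $R_i$ and to $0$ on the other rooms. Choose smooth functions $\psi_e$ with pairwise disjoint supports, equal to $1$ on $T_e$ and to $0$ on the rooms that $T_e$ does not meet. Put
$$Jx=u+\sum_{e=(i,j)}\psi_e\,\big(x_j+(x_i-x_j)\varphi_e-u\big),\qquad\text{where } u=\sum_{i=1}^mx_i\theta_i.$$
Then $Jx=x_i$ on $R_i$ for $0\le i\le m$. So $Jx$ vanishes near $\partial M$, and $LJ=I$. On $T_e$ we have $Jx=x_j+(x_i-x_j)\varphi_e$.

The map $J$ is independent of $\varepsilon$ and $A$, and $\nabla Jx=0$ on $R$. The table therefore gives
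$$q(Jx)\le(1+o(1))\Big(1+\frac\delta2\Big)\sum_ec_e\kappa_e(x_i-x_j)^2+2\varepsilon\int_M|\nabla Jx|^2.$$
By (6) the sum equals $A[x]$, so (1) holds for small $\varepsilon$.

**Inequality (2).** Let $x=Lf$. By (8) and the extension theorem for the fixed smooth domain $R$, there is $v\in H^1(M)$ with
$$v=f-x_i\ \text{ on }R_i\quad(0\le i\le m),\qquad\|v\|_{H^1(M)}\le C\varepsilon\,q(f)^{1/2}.$$
The function $f-v$ equals $x_i$ on $R_i$. By the definition of $\kappa_e$, it follows that $\kappa_e(x_i-x_j)^2\le\int_{T_e}|\nabla(f-v)|^2$. Multiply by $c_e$, sum over the disjoint tubes, and use the triangle inequality:
$$A[x]^{1/2}\le\Big(\sum_ec_e\int_{T_e}|\nabla f|^2\Big)^{1/2}+C\|v\|_{H^1(M)}\le(1+C\varepsilon)\,q(f)^{1/2}.$$
This gives (2) for small $\varepsilon$. It also gives $|x|^2\le Cq(f)$.

**Inequality (3).** We split $b(f)$ by regions. By (5), the layer $S$ contributes at most $C\varepsilon^{n-1}q(f)$. By (8) and the table, $R_0\setminus S$ contributes at most $C\varepsilon^2q(f)$, and $M\setminus R$ at most $C\varepsilon\,q(f)$. The rooms $R_1,\dots,R_m$ contribute
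$$(1+o(1))\sum_{i=1}^m\Big(x_i^2+\int_{R_i}(f-x_i)^2\Big)=|x|^2+o(1)\,q(f).$$
So (3) holds for small $\varepsilon$, and we have a $\delta$-model.

### 3.4. Conclusion

Apply the Proposition with $\delta$ so small that $C\delta$ is less than the radius of $B$. The continuous map
$$A\longmapsto A_*+A-\Phi(A)$$
then sends $B$ into itself. By Brouwer's theorem it has a fixed point $A$, and there $\Phi(A)=A_*$. The metric $g_A$ is conformal to $g$ and has volume $V$. Its first $m$ eigenvalues are $a_1,\dots,a_m$, and $\lambda_{m+1}(g_A)\ge1/(C\delta)$ is as large as we wish. ∎

## 4. Proof of the Theorem for $n=2$

Since the $a_k$ are distinct, diagonal matrices suffice and no tubes are needed. Let $B$ be the set of matrices $A=\operatorname{diag}(\alpha)$ with $\alpha$ in a closed cube centred at $a=(a_1,\dots,a_m)$. Take the cube so small that $0<\alpha_1<\dots<\alpha_m$ throughout.

Fix disjoint discs $D_i=\{|z_i|\le1\}$, $1\le i\le m$, in the interior of $M$, where the $z_i$ are isothermal coordinates. Dirichlet integrals may be computed in these coordinates. Put
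$$r=e^{-2\pi/\varepsilon^2},\qquad R_i=\{|z_i|\le r\},\qquad h=\varepsilon^{-1}\mathbf 1_S+\varepsilon\sum_{i=1}^m(\alpha_i|R_i|)^{-1/2}\mathbf 1_{R_i}+\varepsilon.$$
Then (5) applies, and $\int_Mh^2\to V$. The weight of $|\nabla f|^2$ in $q$ is $\varepsilon^{-2}$ everywhere, so (F) gives
$$\|f\|^2_{H^1(M)}\le C\varepsilon^2q(f).\tag{9}$$

Let $y_i$ and $y_i'$ be the angular means of $f$ on the circles $|z_i|=r$ and $|z_i|=1$. Let $\varphi_i$ equal $1$ on $R_i$, $\log|z_i|/\log r$ on $D_i\setminus R_i$, and $0$ elsewhere. Define
$$(Lf)_i=\alpha_i^{-1/2}y_i,\qquad Jx=\sum_i\alpha_i^{1/2}x_i\varphi_i,$$
so that $LJ=I$.

**Inequality (1).** We have $\int_M|\nabla\varphi_i|^2=2\pi/\log(1/r)=\varepsilon^2$. Hence $q(Jx)=A[x]$.

**Inequality (2).** Integration along radii and Cauchy–Schwarz give
$$(y_i-y_i')^2\le\frac{\log(1/r)}{2\pi}\int_{D_i}|\nabla f|^2=\varepsilon^{-2}\int_{D_i}|\nabla f|^2,$$
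so $|y-y'|^2\le q(f)$. The trace inequality on the fixed discs $D_i$ and (9) give $|y'|\le C\varepsilon\,q(f)^{1/2}$. Therefore
$$A[Lf]^{1/2}=|y|\le(1+C\varepsilon)\,q(f)^{1/2}.$$

**Inequality (3).** By (5) and (9), the complement of $\bigcup R_i$ contributes at most $C\varepsilon\,q(f)$ to $b(f)$. On $R_i$, the weight in $b$ is $(1+o(1))/(\alpha_i|R_i|)$. Rescaling Poincaré's inequality for functions on the unit disc with zero boundary mean gives
$$\frac1{|R_i|}\int_{R_i}(f-y_i)^2\le C\int_{R_i}|\nabla f|^2\le C\varepsilon^2q(f).$$
Since $y_i^2\le Cq(f)$, it follows that $|R_i|^{-1}\int_{R_i}f^2=y_i^2+O(\varepsilon)\,q(f)$. Summing over $i$ gives $b(f)=|Lf|^2+o(1)\,q(f)$.

Thus $B$ has a $\delta$-model for every $\delta>0$. By the Proposition and the min–max principle for matrices, the vector $\lambda(\alpha)=(\lambda_k(g_A))_{k\le m}$ is continuous in $\alpha$ and satisfies $|\lambda(\alpha)-\alpha|\le C\delta$. For small $\delta$, the map $\alpha\mapsto a+\alpha-\lambda(\alpha)$ sends the cube into itself, so it has a fixed point. There $\lambda(\alpha)=a$, and $g_A$ is the required metric. ∎
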